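\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propo}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{notat}{Notation}[section]
\newtheorem{quest}{Question}[section]
\newtheorem*{case1}{Case One}
\newtheorem*{case2}{Case Two}
\numberwithin{equation}{section}

\newcommand{\Sym}{{\mathbb S}}
\newcommand{\Fin}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\NC}{NC}
\DeclareMathOperator{\supp}{supp}

\title[Small Maximal Abelian Subgroups]{Small Maximal Abelian Subgroups of
the Symmetric Group Modulo Finite Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Definitions}

A maximal Abelian subgroup of the symmetric group of the integers is closed
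under pointwise limits, so it is either countable or of size $2^{\aleph_0}$.
This argument is lost on passing to the quotient by the finitely supported
permutations. Shelah and Stepr\={a}ns \cite{ShSt} showed that the least size of
an uncountable maximal Abelian subgroup of the quotient lies between
$\mathfrak p$ and $\mathfrak a$, and that it is consistently equal to $\aleph_1$
and smaller than $\mathfrak a$. This paper gives a short proof of their
consistency theorem, Theorem~4.1 of \cite{ShSt}. (All references to \cite{ShSt}
are to the preprint of 2002.)

The argument in \cite{ShSt} builds $\aleph_1$ almost commuting involutions by
diagonalizing against names for permutations. To keep the family maximal in the
Laver model it uses a fusion argument for the iteration and a preservation
theorem for NEP forcing. Here too a group is built from involutions in $\omega_1$
steps, but nothing has to be preserved: a maximal Abelian subgroup of size
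$\aleph_1$ will be shown to exist whenever $2^{\aleph_0}<2^{\aleph_1}$. At each
step there will be a choice between two involutions, and only countably many
elements will centralize both of the resulting groups. There are $2^{\aleph_1}$
ways to make the choices, and there are not enough permutations to spoil all of
them.

Counting branches in this way is an old idea. It underlies Rothberger's theorem
that $2^{\aleph_0}<2^{\aleph_1}$ implies $\mathfrak t=\aleph_1$ (see
\cite[\S 6]{Bl}), and it is closely related to the weak diamond of Devlin and
Shelah \cite{DeSh}. Lemma~\ref{l:rigid} develops the observation, found in
Lemma~3.2 of \cite{ShSt}, that agreement between centralizing permutations
spreads along orbits. Lemma~\ref{l:lift} is a realizability statement of the kind
studied systematically by Cornulier \cite{Co}, who also constructs countable
maximal Abelian subgroups of the quotient. The use of these ideas in
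Lemma~\ref{l:split} and Theorem~\ref{t:wch} appears to be new.

\begin{notat}
Write $\Sym$ for the group of all permutations of $\N$, $\Fin$ for the subgroup
of those with finite support, and $[\pi]$ for the image of $\pi$ in $\Sym/\Fin$.
Let
$$\NC(\pi,\sigma)=\{n\in\N : \pi(\sigma(n))\neq\sigma(\pi(n))\}.$$
If this set is finite then $\pi$ and $\sigma$ \emph{almost commute}. The
centralizer in $\Sym/\Fin$ of a subgroup $H$ is $C(H)$. For
$\Sigma\subseteq\Sym$, a \emph{$\Sigma$-orbit} is an orbit of the group generated
by $\Sigma$.
\end{notat}

\begin{defin}
Following \cite{ShSt}, let $A(\Sym/\Fin)$ be the least size of an uncountable
maximal Abelian subgroup of $\Sym/\Fin$.
\end{defin}

\begin{defin}
The cardinal $\mathfrak a$ is the least size of an infinite maximal almost
disjoint family of infinite subsets of $\N$. The cardinal $\mathfrak b$ is the
least size of a subset of $\N^{\N}$ which no single function eventually
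dominates. The cardinal $\mathfrak p$ is the least size of a downward directed
family of infinite subsets of a countable set such that no infinite set is almost
contained in all of its members.
\end{defin}

Section~2 contains the entire proof of the consistency theorem. The next two
sections are supplements. Section~3 shows that the same construction works in the
model used in \cite{ShSt}, and Section~4 gives short proofs of the bounds
$\mathfrak p\leq A(\Sym/\Fin)\leq\mathfrak a$. Section~5 poses a question.
Quotients by other ideals are not considered, and no result of \cite{ShSt} is
assumed.

\section{It is consistent that $A(\Sym/\Fin)=\aleph_1<\mathfrak a$}

The first lemma is a criterion for a centralizer to be countable.

\begin{defin}
Let $\Sigma\subseteq T\subseteq\Sym$ with $\Sigma$ finite. The vertices of the
graph $\Gamma(\Sigma,T)$ are the $\Sigma$-orbits, and an undirected edge joins
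$O$ to $O'$ whenever $t(O)\cap O'$ is infinite for some $t\in T$.
\end{defin}

\begin{lemma}\label{l:rigid}
If $\Gamma(\Sigma,T)$ has finitely many connected components then only countably
many permutations almost commute with every member of $T$.
\end{lemma}

\begin{proof}
For each such permutation $\pi$ choose a finite set $W$ which contains
$\NC(\pi,\sigma)$ for all $\sigma\in\Sigma$ and meets some orbit in each
component. Record $W$ and the restriction of $\pi$ to
$W\cup\bigcup_{\sigma\in\Sigma}\sigma(W)$. There are countably many possible
records, so it suffices to show that permutations $\pi$ and $\pi'$ with the same
record are equal.

Let $X=\{n:\pi(n)=\pi'(n)\}$. If $t\in T$ and
$n\notin\NC(\pi,t)\cup\NC(\pi',t)$ then
\begin{equation}\label{e:agree}
n\in X\iff t(n)\in X .
\end{equation}
For $t\in\Sigma$ this covers every $n\notin W$, while for $n\in W$ both sides are
true. So $X$ is a union of $\Sigma$-orbits. For any $t\in T$, \eqref{e:agree}
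holds for all but finitely many $n$, so an orbit adjacent to one contained in $X$
is also contained in $X$. Since $W\subseteq X$, it follows that $X=\N$.
\end{proof}

\begin{defin}
A \emph{free lifting} of a subgroup $K\subseteq\Sym/\Fin$ is a homomorphism
$\lambda:K\to\Sym$ such that $[\lambda(k)]=k$ for all $k$, and $\lambda(k)$ has
no fixed points when $k\neq1$. A subgroup of $\Sym/\Fin$ is \emph{admissible} if
it is Abelian, its elements have order at most $2$, and each of its finite
subgroups has a free lifting.
\end{defin}

The trivial group is admissible, and so is the union of any chain of admissible
groups.

\begin{lemma}\label{l:lift}
Every countable admissible group $H$ has a free lifting with infinitely many
orbits.
\end{lemma}

\begin{proof}
Write $H$ as the union of finite subgroups
$\{1\}=K_0\subseteq K_1\subseteq\cdots$. It suffices to find free liftings
$\lambda_n$ of $K_n$, each extending the one before, and integers $x_n$ such that
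$x_0,\dots,x_n$ lie in distinct orbits of $\lambda_n$. Then $\bigcup_n\lambda_n$
is a free lifting of $H$ under which all the $x_n$ lie in distinct orbits.

The case $n=0$ is trivial. Given $\lambda_n$ and $x_0,\dots,x_n$, let $\mu$ be
any free lifting of $K_{n+1}$. Its orbits are finite, so there are
$y_0,\dots,y_n$ in distinct orbits of $\mu$. The set
$$\{x:(\forall k\in K_n)\ \lambda_n(k)(x)=\mu(k)(x)\}$$
is cofinite and invariant under both of these actions of $K_n$. Adding finitely
many orbits to its complement yields a finite set $D$, invariant under both
actions and containing all the $x_i$ and $y_i$, outside which the actions agree.

Both actions are free, so each has $|D|/|K_n|$ orbits in $D$. Extend
$\{y_i\}_{i\leq n}$ and $\{x_i\}_{i\leq n}$ to sets of representatives for the
orbits in $D$ of $\mu(K_n)$ and $\lambda_n(K_n)$ respectively. Match these sets
by a bijection $y\mapsto y'$ with $y_i'=x_i$. Define $\tau\in\Fin$ to be the
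identity outside $D$ and to send $\mu(k)(y)$ to $\lambda_n(k)(y')$ for each
representative $y$ and each $k\in K_n$. Then
$$\lambda_{n+1}(k)=\tau\circ\mu(k)\circ\tau^{-1}\qquad(k\in K_{n+1})$$
defines a free lifting which extends $\lambda_n$ and keeps $x_0,\dots,x_n$ in
distinct orbits. Choose $x_{n+1}$ in any other orbit.
\end{proof}

The centralizer of a countable admissible group always has size $2^{\aleph_0}$
(compare \cite[Proposition~11.B.5]{Co}). The point of the next lemma is that two
such centralizers can have countable intersection.

\begin{lemma}\label{l:split}
Every countable admissible group $H$ is properly contained in countable
admissible groups $H^0$ and $H^1$ such that $C(H^0)\cap C(H^1)$ is countable.
\end{lemma}

\begin{proof}
Let $\lambda$ be given by Lemma~\ref{l:lift}. Index its orbits by $\Z$ and choose
a base point in each. This identifies $\N$ with $H\times\Z$ in such a way that
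$\lambda(h)(g,n)=(hg,n)$. Define
$$r_0(g,n)=(g,-1-n)\qquad\text{and}\qquad r_1(g,n)=(g,1-n).$$
Each $r_i$ is an involution which commutes with $\lambda(H)$ and changes the
second coordinate of every point. Hence $\lambda(H)\times\langle r_i\rangle$ acts
freely, and its image $H^i$ in $\Sym/\Fin$ is an admissible group properly
containing $H$.

Let $\Sigma=\{r_0,r_1\}$ and $T=\Sigma\cup\lambda(H)$. Since
$r_1r_0(g,n)=(g,n+2)$ and $r_0$ changes the parity of $n$, the $\Sigma$-orbits
are the lines $\{g\}\times\Z$. These are infinite and $\lambda(H)$ permutes them
transitively. So $\Gamma(\Sigma,T)$ is connected and Lemma~\ref{l:rigid} applies.
\end{proof}

\begin{theor}\label{t:wch}
If $2^{\aleph_0}<2^{\aleph_1}$ then $A(\Sym/\Fin)=\aleph_1$.
\end{theor}

\begin{proof}
Define admissible groups $H_s$ for all binary sequences $s$ of length at most
$\omega_1$. Start with the trivial group, let $H_{s^\frown i}=(H_s)^i$ as in
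Lemma~\ref{l:split}, and take unions at limits. If $s$ has countable length then
both $H_s$ and
$$E_s=C(H_{s^\frown0})\cap C(H_{s^\frown1})$$
are countable. If $x:\omega_1\to2$ then $|H_x|=\aleph_1$. Let
$$R_x=C(H_x)\setminus\bigcup_{\alpha<\omega_1}E_{x\restriction\alpha}.$$
If $x\neq y$ and $s$ is their longest common initial segment then
$C(H_x)\cap C(H_y)\subseteq E_s$. So the sets $R_x$ are pairwise disjoint. Since
$|\Sym/\Fin|=2^{\aleph_0}<2^{\aleph_1}$, some $R_x$ is empty, and then
$|C(H_x)|\leq\aleph_1$. Any maximal Abelian subgroup containing $H_x$ is
contained in $C(H_x)$, and therefore has size $\aleph_1$.
\end{proof}

\begin{theor}[Shelah and Stepr\={a}ns]\label{t:main}
If ZFC is consistent then so is ZFC together with
$A(\Sym/\Fin)=\aleph_1<\mathfrak a$.
\end{theor}

\begin{proof}
Since $\mathfrak b\leq\mathfrak a$ (see \cite[\S 8]{Bl}), by Theorem~\ref{t:wch}
any model of $\aleph_1<\mathfrak b$ and $2^{\aleph_0}<2^{\aleph_1}$ will do. The
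following one is standard. Start with a model of $2^{\aleph_0}=\aleph_1$ and
$2^{\aleph_1}=\aleph_3$, and iterate Hechler forcing $\omega_2$ times with finite
support. The iteration has the countable chain condition and
$\aleph_2^{\aleph_0}=\aleph_2$ in the ground model, so the extension satisfies
$2^{\aleph_0}\leq\aleph_2<2^{\aleph_1}$. Any $\aleph_1$ functions from $\N$ to
$\N$ appear at an intermediate stage and are dominated by the next generic real,
so $\mathfrak b=\aleph_2$.
\end{proof}

\section{The Laver model}

If the ground model satisfies the generalized continuum hypothesis then
$2^{\aleph_0}=2^{\aleph_1}$ in the Laver model. A suitable branch $x$ can still
be found there, by guessing instead of counting.

The principle $\diamondsuit(2,=)$ says that if $F:2^{<\omega_1}\to2$ is Borel on
each $2^\alpha$, then there is $x:\omega_1\to2$ such that
$\{\alpha:F(f\restriction\alpha)=x(\alpha)\}$ is stationary for every
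$f:\omega_1\to2$. By a theorem of Moore, Hru\v{s}\'ak and D\v{z}amonja
\cite[Theorem~6.6]{MHD}, it holds after a countable support iteration of Laver
forcing of length $\omega_2$ over a model of the continuum hypothesis.

\begin{propo}
$\diamondsuit(2,=)$ implies that $A(\Sym/\Fin)=\aleph_1$.
\end{propo}

\begin{proof}
In the proof of Theorem~\ref{t:wch}, let $r_{s,i}$ be the involution adjoined to
$H_s$ to obtain $H_{s^\frown i}$. The maps $s\mapsto r_{s,i}$ can be made Borel
on each $2^\alpha$, by induction on $\alpha$. To see this, fix an enumeration of
$\alpha$ and let $K_n$ in Lemma~\ref{l:lift} be generated by the first $n$ of the
elements $[r_{s\restriction\xi,s(\xi)}]$ for $\xi<\alpha$. Each step of that
lemma chooses finitely many integers and finitely many elements of $\Fin$, since
$\mu$ is specified by finite modifications of the generators. The conditions on
these choices are arithmetic in the generators and the earlier choices, so always
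make the first suitable choice in a fixed list. In Lemma~\ref{l:split} use the
least elements of the orbits as base points, and index them by means of a fixed
bijection between $\N$ and $\Z$.

Code a pair $(\pi,y)\in\Sym\times2^{\omega_1}$ by the sequence $f$ such that
$f\restriction\omega$ codes the graph of $\pi$ and $f(\omega+\xi)=y(\xi)$. If
$\alpha\geq\omega^2$ then $f\restriction\alpha$ codes
$(\pi,y\restriction\alpha)$. On such a code let $F$ take the value $1$ if $\pi$
almost commutes with $r_{y\restriction\alpha,0}$, and let $F$ be $0$ in all other
cases. Let $x$ be given by $\diamondsuit(2,=)$ for this Borel function.

Suppose that $[\pi]\in C(H_x)$ and let $f$ code $(\pi,x)$. Choose
$\alpha\geq\omega^2$ such that $F(f\restriction\alpha)=x(\alpha)$. If
$x(\alpha)=0$ then $[r_{x\restriction\alpha,0}]\in H_x$, which gives the
contradiction $F(f\restriction\alpha)=1$. So
$x(\alpha)=F(f\restriction\alpha)=1$. Hence $\pi$ almost commutes with both
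$r_{x\restriction\alpha,1}$ and $r_{x\restriction\alpha,0}$, and
$[\pi]\in E_{x\restriction\alpha}$. Thus $R_x$ is empty and the proof ends as
before.
\end{proof}

\section{The upper and lower bounds}

The group in the next proof is the one used for Proposition~2.1 of \cite{ShSt}.
Only the verification has been shortened.

\begin{propo}[Shelah and Stepr\={a}ns]
$A(\Sym/\Fin)\leq\mathfrak a$.
\end{propo}

\begin{proof}
Fix a maximal almost disjoint family $\mathcal A$ of size $\mathfrak a$, and for
$a\in\mathcal A$ let $s_a$ be the successor function of $a$. Let $T$ be the group
of permutations which, up to a finite set, act as an integer power of $s_a$ on
each of finitely many $a\in\mathcal A$ and as the identity elsewhere. For
distinct $a,b\in\mathcal A$ there is $t_{a,b}\in T$ with support $a\cup b$,
consisting of one infinite cycle, which eventually agrees with $s_a$ on $a$ and
with $s_b^{-1}$ on $b$. So the image of $T$ in $\Sym/\Fin$ is an Abelian group of
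size $\mathfrak a$.

Suppose that $\pi$ almost commutes with every member of $T$. Modulo finite sets,
$\pi$ preserves their supports, and $a=\supp(t_{a,b})\cap\supp(t_{a,c})$ for
distinct $a,b,c$. So $\pi$ almost preserves $a$ and commutes with $s_a$ at almost
every point of $a$. Hence it eventually agrees on $a$ with some power
$s_a^{k(a)}$.

Let $\mathcal B=\{a:k(a)\neq0\}$. Each member of $\mathcal B$ contains an
infinite set of the form $\{\pi^j(n):j\geq0\}$ or $\{\pi^{-j}(n):j\geq0\}$, so
$\mathcal B$ is countable by almost disjointness. The other members of
$\mathcal A$ meet $\supp(\pi)$ finitely. If $\mathcal B=\{b_0,b_1,\dots\}$ were
infinite, choosing a point of $\supp(\pi)\cap b_i\setminus\bigcup_{j<i}b_j$ for
each $i$ would contradict the maximality of $\mathcal A$. So $\mathcal B$ is
finite and, again by maximality, so is $\supp(\pi)\setminus\bigcup\mathcal B$.
Therefore $\pi\in T$.
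\end{proof}

The lower bound is Theorem~3.2 of \cite{ShSt}. The division into cases below is
adapted from there. Lemma~\ref{l:rigid} takes the place of the preliminary
lemmas, and Bell's characterization of $\mathfrak p$ is not needed.

\begin{theor}[Shelah and Stepr\={a}ns]\label{t:p}
$A(\Sym/\Fin)\geq\mathfrak p$.
\end{theor}

\begin{proof}
Suppose that $T\subseteq\Sym$ is the preimage of a maximal Abelian subgroup and
that $\aleph_0<|T|<\mathfrak p$. By maximality, $T$ contains every permutation
which almost commutes with all of its members. So it will be a contradiction to
find $2^{\aleph_0}$ such permutations.

\begin{case1}
For every finite $\Sigma\subseteq T$ there are infinitely many finite
$\Sigma$-orbits.
\end{case1}

Let $Z(\Sigma,n)$ consist of those $\tau\in\Fin\setminus\{1\}$ which commute with
all members of $\Sigma$ and fix all integers below $n$. To see that this set is
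not empty, consider the infinitely many finite $\Sigma$-orbits which miss $[0,n)$
and every $\NC(\sigma,\sigma')$ with $\sigma,\sigma'\in\Sigma$. If some
$\sigma\in\Sigma$ acts non-trivially on one of them, let $\tau$ be $\sigma$ on
that orbit and the identity elsewhere. Otherwise they are singletons, and $\tau$
can transpose two of them.

The sets $Z(\Sigma,n)$ are therefore infinite. They form a downward directed
family of size less than $\mathfrak p$, so some infinite
$Z\subseteq\Fin\setminus\{1\}$ is almost contained in each of them. Choose
$\tau_0,\tau_1,\ldots\in Z$ with pairwise disjoint supports. Each $t\in T$
commutes with all but finitely many $\tau_i$, and so almost commutes with
$\prod_{i\in X}\tau_i$ for every $X\subseteq\N$.

\begin{case2}
For some finite $\Sigma\subseteq T$ there are only finitely many finite
$\Sigma$-orbits.
\end{case2}

Since $T$ is uncountable, Lemma~\ref{l:rigid} implies that $\Gamma(\Sigma,T)$ has
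infinitely many components. Identify each component with the union of its orbits.

Let $t\in T$. An infinite orbit which misses $\NC(t,\sigma)$ for all
$\sigma\in\Sigma$ is mapped by $t$ onto an orbit in the same component. This
accounts for all but finitely many orbits, and the same is true with $t^{-1}$ in
place of $t$. Hence $t(O)\cap O'\neq\emptyset$ for only finitely many pairs of
orbits $O,O'$ in different components. Each of these intersections is finite, so
$t$ moves only finitely many points out of their components.

Almost every component contains an infinite orbit, so some $\sigma\in\Sigma$ acts
non-trivially on infinitely many components. For a union $Y$ of components, let
$\sigma_Y$ be $\sigma$ on $Y$ and the identity elsewhere. There are
$2^{\aleph_0}$ such permutations, and by the previous paragraph each almost
commutes with every $t\in T$.
\end{proof}

\section{Questions}

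Question~7.1 of \cite{ShSt} asks for a better lower bound than $\mathfrak p$.
Theorem~\ref{t:wch} rules out most of the familiar candidates. In the proof of
Theorem~\ref{t:main} one may instead iterate amoeba forcing with finite support,
or Mathias forcing with countable support. This makes the additivity of Lebesgue
measure, or the distributivity number $\mathfrak h$, equal to
$2^{\aleph_0}=\aleph_2<2^{\aleph_1}$ (see \cite{BaJu} and \cite[\S 11]{Bl}). So
neither $\mathfrak h$ nor any of the ten invariants of Cicho\'n's diagram can
replace $\mathfrak p$ in Theorem~\ref{t:p}.

\begin{quest}
Does $\mathfrak p=\aleph_1$ imply that $A(\Sym/\Fin)=\aleph_1$? Is
$A(\Sym/\Fin)=\mathfrak p$ a theorem of ZFC?
\end{quest}

\begin{thebibliography}{9}

\bibitem{BaJu}
T.~Bartoszy\'nski and H.~Judah,
\emph{Set Theory: On the Structure of the Real Line},
A K Peters, Wellesley, MA, 1995.

\bibitem{Bl}
A.~Blass,
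\emph{Combinatorial cardinal characteristics of the continuum},
in: Handbook of Set Theory, Springer, Dordrecht, 2010, 395--489.

\bibitem{Co}
Y.~Cornulier,
\emph{Near actions}, arXiv:1901.05065 (2019).

\bibitem{DeSh}
K.~J. Devlin and S.~Shelah,
\emph{A weak version of $\diamondsuit$ which follows from
$2^{\aleph_0}<2^{\aleph_1}$},
Israel J. Math. \textbf{29} (1978), 239--247.

\bibitem{MHD}
J.~T. Moore, M.~Hru\v{s}\'ak and M.~D\v{z}amonja,
\emph{Parametrized $\diamondsuit$ principles},
Trans. Amer. Math. Soc. \textbf{356} (2004), 2281--2306.

\bibitem{ShSt}
S.~Shelah and J.~Stepr\={a}ns,
\emph{Possible cardinalities of maximal abelian subgroups of quotients of
permutation groups of the integers},
arXiv:math/0212233 (2002); journal version in Fund. Math. \textbf{196} (2007),
197--235.

\end{thebibliography}
\end{document}
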